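\documentclass[11pt,oneside,reqno]{amsart}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\EE}{\mathbb E}
\newcommand{\calA}{\mathcal A}
\newcommand{\calC}{\mathcal C}
\newcommand{\calM}{\mathcal M}
\newcommand{\calN}{\mathcal N}
\newcommand{\ind}[1]{\mathbf 1_{#1}}
\newcommand{\two}{\mathbf 2}
\newcommand{\dif}{\,\mathrm d}

\begin{document}

\title{Polynomial ergodic theorems in the Zygmund classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study multiparameter polynomial ergodic averages for $d$ commuting flows near $L^1$. For every polynomial map $P\colon\RR^k\to\RR^d$, the best constant in the maximal ergodic inequality on $L^p$ has exact order $(p-1)^{-r}$ as $p\to1$, where $r$ is the dimension of the image of $P$. The averages converge almost everywhere on $L(\log L)^r$. If $r=d$, they converge on $L(\log L)^{d-1}$, and this class is optimal. Thus the Zygmund class $L(\log L)^{d-1}$ suffices for all polynomials in any number of variables. For one flow we also prove the weak type $(1,1)$ oscillation inequality, which answers a question of Kosz, Langowski, Mirek and Plewa. All upper bounds are uniform in the coefficients.
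\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
The theorem of Dunford \cite{D} and Zygmund \cite{Z} from 1951 says that averages of $k$ measure-preserving flows over rectangles converge almost everywhere as all sides tend to infinity. Its natural domain is the Zygmund class $L(\log L)^{k-1}$, see \cite{Z,Fa}. We look for the corresponding class when the orbits are polynomial.

Let $(X,\mu)$ be a $\sigma$-finite measure space with commuting, jointly measurable, measure-preserving flows $T_1,\dots,T_d$. For a polynomial map $P=(P_1,\dots,P_d)\colon\RR^k\to\RR^d$ and $M\in\RR_+^k$, put $B_M=\prod_i(0,M_i]$ and
\[
\calA_Mf(x)=\frac1{|B_M|}\int_{B_M}f\big(T_1^{P_1(t)}\cdots T_d^{P_d(t)}x\big)\dif t,
\qquad \calA_*f=\sup_{M\in\RR_+^k}\calA_M|f|.
\]
The following is known for $p>1$. The oscillation seminorms $O^2_{I,J}$ are recalled in Section~\ref{sec:not}.

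\begin{theorem}[Kosz, Langowski, Mirek and Plewa \cite{KLMP}]\label{thm:old}
If $p\in(1,\infty)$ and $f\in L^p(X)$, then $\calA_Mf$ converges almost everywhere and in norm as $\min_iM_i\to\infty$, and
\[
\|\calA_*f\|_p+\sup_{I,J}\|O^2_{I,J}(\calA_Mf)\|_p\lesssim_{p,d,k,\deg P}\|f\|_p.
\]
\end{theorem}

The maximal inequality here goes back to Ricci and Stein \cite{RS}. We show that the behavior near $L^1$ is governed by the \emph{rank}
\[
r=\max_{t\in\RR^k}\operatorname{rank}DP(t)=\dim P(\RR^k).
\]
Call $P$ \emph{cylindrical} in a direction $v\ne0$ if the induced map $\RR^k\to\RR^d/\RR v$ has rank $r-1$. Every map of rank $d$ is cylindrical. Let $\kappa=r-1$ if $P$ is cylindrical in some direction, and let $\kappa=r$ otherwise. Then
\[
\kappa\le\min\{d-1,k\}.
\]
Write $p'=p/(p-1)$ and $\Phi_s(u)=u\log^s(e+u)$. The class $L(\log L)^s$ consists of those $f$ with $\int\Phi_s(|f|)\dif\mu<\infty$.

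\begin{theorem}[Endpoint multiparameter ergodic theorem for flows]\label{thm:main}
The following statements hold, with implicit constants depending only on $d$, $k$ and $\deg P$.
\begin{enumerate}[label={\rm(\roman*)}]
\item (Maximal ergodic theorem) For $p\in(1,\infty)$,
\[
\|\calA_*f\|_p\lesssim(p')^r\|f\|_p.
\]
\item (Dominated ergodic theorem) One has
\[
\int_X(\calA_*f-1)_+\dif\mu\lesssim\int_X\Phi_r(|f|)\dif\mu.
\]
\item (Weak type inequality) For $\lambda>0$,
\[
\mu(\{\calA_*f>\lambda\})\lesssim\int_X\Phi_\kappa(|f|/\lambda)\dif\mu.
\]
\item (Pointwise ergodic theorem) If $f\in L(\log L)^\kappa$, and in particular if $f\in L(\log L)^{\min\{d-1,k\}}$, then $\calA_Mf$ converges almost everywhere as $\min_iM_i\to\infty$.
\item (Uniform oscillation ergodic theorem) If $d=1$, then
\[
\sup_{I,J}\|O^2_{I,J}(\calA_Mf)\|_{1,\infty}\lesssim\|f\|_1.
\]
\end{enumerate}
\end{theorem}

There are lower bounds for each individual polynomial map.

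\begin{theorem}[Sharpness]\label{thm:sharp}
Let $P$ be any polynomial map of rank $r\ge1$.
\begin{enumerate}[label={\rm(\roman*)}]
\item For the translation flows on $\RR^d$, the norm of $\calA_*$ on $L^p$ is at least $c_P(p')^r$, where $c_P>0$.
\item Let $r\ge2$, and let $\Phi\colon[0,\infty)\to[0,\infty)$ be nondecreasing, with $\Phi(0)=0$ and $\Phi(u)=o(\Phi_{r-1}(u))$ as $u\to\infty$. There are commuting flows on a probability space and $f\ge0$ such that $f,\Phi(f)\in L^1$ and $\limsup_{\min_iM_i\to\infty}\calA_Mf=\infty$ almost everywhere.
\end{enumerate}
\end{theorem}

We comment on these statements and on earlier work.

\begin{enumerate}[label={\arabic*.},leftmargin=*]
\item The exponent in Theorem~\ref{thm:main}(i) is optimal for every $P$, and by Lemma~\ref{lem:yano} so is the one in (ii). The exponent in (iii) and (iv) is optimal for every cylindrical $P$. In particular, for $k\ge d$ the polynomial theorem holds in exactly the same class as the linear one. For discrete linear averages, a rank replaces the number of parameters in a theorem of Karagulyan, Lacey and Martirosyan \cite{KLM}.

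\item For $d=1$, weak type $(1,1)$ maximal bounds were proved by Carbery, Ricci and Wright \cite{CRW} for $k=1$, by Patel for $k=2$ (see \cite{KLMP,So}), and by Song \cite{So} for all $k$. Song's theorem concerns $M_i<1$, and its constant depends on the coefficients. Part (iii) removes both restrictions. Part (v) answers the question in the eighth remark after the main theorem of \cite{KLMP}. Its analogue for variations is false, see the end of Section~\ref{sec:osc}.

\item For maps that are not cylindrical we do not determine the exact class for convergence. Our bounds leave a gap between $L(\log L)^r$ and $L(\log L)^{r-1}$. For the parabola, Seeger, Tao and Wright \cite{STW} improved the weak type $L\log L$ bound of Christ and Stein \cite{CS} to $L\log\log L$. On the other hand, (iii) fails there with the exponent $r-1=0$. Indeed, the counterexample of Hu, Shi and Zhou \cite[Theorem~1.1]{HSZ} for the Hilbert transform $H$ along the parabola uses $f\ge0$ supported in $(0,1)^2$ and points with $x_1>2$, where $Hf\le2\calA_*f$. We also leave open the endpoint oscillation inequality for $d\ge2$.

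\item Replacing the ambient dimension by the number of parameters is the theme of Zygmund's conjecture on rectangles, proved by C\'ordoba \cite{Co} in $\RR^3$ and by Martikainen \cite{Ma} in all dimensions. We use Martikainen's method for rectangles in Section~\ref{sec:dyadic}. The main task of this paper is to pass to singular measures of arbitrary codimension without losing any power of $p'$.

\item The discrete multiparameter Bellow--Furstenberg problem was recently solved in \cite{HKLMSW}. Our arguments depend on changes of variables and do not apply to discrete averages.
\end{enumerate}

\subsection{Reductions and strategy of the proof}
By Calder\'on's transference principle \cite{Ca}, it is enough to prove (i), (iii) and (v) for the Radon averages
\[
\calM_Mf(x)=\frac1{|B_M|}\int_{B_M}f(x-P(t))\dif t,\qquad x\in\RR^d.
\]
The usual lifting to monomials may increase the rank, so we cannot use it. We work instead with semialgebraic maps $\Psi\colon\RR_+^m\to\RR^d$. Write $\two^s=(2^{s_1},\dots,2^{s_m})$ and
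\[
\calN^\Psi f(x)=\sup_{n\in\ZZ^m}\int_{n+[0,1]^m}|f(x-\Psi(\two^s))|\dif s.
\]

\begin{theorem}[Maximal estimates along semialgebraic maps]\label{thm:semi}
For $p\in(1,\infty)$,
\[
\|\calN^\Psi f\|_p\lesssim(p')^m\|f\|_p,\qquad
\int(\calN^\Psi f-1)_+\lesssim\int\Phi_m(|f|).
\]
The constants depend only on $m$, $d$ and the complexity of $\Psi$.
\end{theorem}

A cell decomposition dominates $\sup_M\calM_M$ by boundedly many operators $\calN^\Psi$ with exactly $m=r$ variables. Theorem~\ref{thm:semi} is proved by induction on $m$, for indicator functions. In each coordinate direction, a typical point of a set sees only $O(p')$ scales at which the set is concentrated. Fixing such a scale confines $n$ to a hyperplane, where the induction hypothesis costs $(p')^{m-1}$. Once the concentrated parts are removed, the rest is flat enough for Fourier decay to be used in a weighted $L^2$ space.

\subsection{Structure of the paper}
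Section~\ref{sec:not} fixes notation. Section~\ref{sec:dyadic} contains the martingale estimates, and Section~\ref{sec:semi} proves Theorem~\ref{thm:semi}. In Section~\ref{sec:radon} we deduce Theorem~\ref{thm:main}(i)--(iv) and prove Theorem~\ref{thm:sharp}. Oscillations are treated in Section~\ref{sec:osc}.

\section{Notation}\label{sec:not}

\subsection{Basic notation}
We write $\NN=\{0,1,\dots\}$, $\ZZ_+=\NN\setminus\{0\}$, $\RR_+=(0,\infty)$ and $[d]=\{1,\dots,d\}$. For $S\subseteq[d]$ let $S^c=[d]\setminus S$. The symbols $\otimes$, $\preceq$ and $\prec$ denote the coordinatewise product and orders. Functions are real-valued and Borel unless they are said to be holomorphic. For $I_0\prec\dots\prec I_J$ in $\RR_+^k$,
\[
O^2_{I,J}(a_M)=\Big(\sum_{i=1}^J\sup_{I_{i-1}\preceq M\prec I_i}|a_M-a_{I_{i-1}}|^2\Big)^{1/2}.
\]

\subsection{Semialgebraic sets}
The \emph{complexity} of a semialgebraic set is a bound for the number of variables and for the number and degrees of the polynomials describing it. The complexity of a map is that of its graph. A quantity is \emph{bounded} if it is bounded in terms of the dimensions and of the complexity of the given $P$ or $\Psi$. Constants in $\lesssim$ and $\simeq$ are bounded unless stated otherwise. In particular, they depend neither on $p$ nor on any coefficients.

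We call semialgebraic sets and maps of bounded complexity \emph{tame}. We freely use quantifier elimination, cylindrical decomposition and the elementary dimension theory of such sets \cite{vdD}. A tame function satisfies a nontrivial polynomial equation of bounded degree, and it is continuous off the zero set of a nonzero polynomial of bounded degree. In one variable it has boundedly many intervals of monotonicity.

\subsection{Dyadic martingales}
Fix a dyadic grid on each axis of $\RR^d$. Let $\EE^i_b$ average in $x_i$ over the intervals of length $2^b$. Put $\EE^i_{-\infty}=\mathrm{Id}$ and $\Delta^i_b=\EE^i_{b-1}-\EE^i_b$. For $S\subseteq[d]$ let
\[
\EE^S_j=\prod_{i\in S}\EE^i_{j_i},\qquad \Delta^S_j=\prod_{i\in S}\Delta^i_{j_i},\qquad \EE_j=\EE_j^{[d]}.
\]
The function $|\Delta^i_bg|$ is constant in $x_i$ on the intervals of length $2^b$, and $|\Delta^S_jg|\le\EE^S_j|g|$.

\section{Multiparameter inequalities for dyadic martingales}\label{sec:dyadic}

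\subsection{Extrapolation}
We begin with a form of Yano's argument \cite{Y}.

\begin{lemma}\label{lem:yano}
Let $\calN$ be a supremum of countably many positive linear averaging operators, so that $\calN1\le1$. Let $m\ge0$. Suppose that for some $C\ge1$, all $p\in(1,3/2]$ and all sets $F$ of finite measure,
\begin{equation}\label{eq:restricted}
\|(\calN\ind F-C2^{-p'})_+\|_p\lesssim(p')^m\mu(F)^{1/p}.
\end{equation}
Then $\int(\calN f-1)_+\lesssim\int\Phi_m(f)$ for $f\ge0$. This inequality in turn implies $\|\calN f\|_p\lesssim(p')^m\|f\|_p$ for $p\in(1,\infty)$.
\end{lemma}

\begin{proof}
Put $\lambda=C2^{-p'}$. We have $(u-2\lambda)_+\le\lambda^{1-p}(u-\lambda)_+^p$, $\lambda^{1-p}\le2^p$ and $(p')^{mp}\lesssim(p')^m$. Taking $p'=2a+O(1)$ gives
\[
\int(\calN\ind F-4^{-a})_+\lesssim(1+a)^m\mu(F),\qquad a\in\NN.
\]
Since $f\le1+\sum_{a\ge0}2^{a+1}\ind{\{2^a<f\le2^{a+1}\}}$, we get $\int(\calN f-5)_+\lesssim\int\Phi_m(f)$. Apply this to $5f$ to obtain the first claim.

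That claim, applied to $\lambda^{-1}f\ind{\{f>\lambda\}}$, gives $\int(\calN f-2\lambda)_+\lesssim\int_{f>\lambda}f\log^m(e+f/\lambda)$ for all $\lambda>0$. For $p\le2$, multiply by $\lambda^{p-2}$ and integrate in $\lambda$. The result is $p'\|\calN f\|_p^p\lesssim(p')^{m+1}\|f\|_p^p$. For $p>2$, interpolate with $L^\infty$.
\end{proof}

Until the end of Section~\ref{sec:semi} we assume that $p\in(1,3/2]$, and we put
\[
\lambda=2^{-p'},\qquad W(w,g)=g^2w^{p-2}\quad(w>0),\qquad W(0,0)=0.
\]

\subsection{Averages over rectangles}
The next two lemmas adapt the scheme of Martikainen \cite{Ma}: represent the averages by martingales with fewer parameters, pass to a weighted square function, and absorb. We claim no novelty for them, and we give proofs in the form needed later.

\begin{lemma}\label{lem:W}
If $|g|\le w\in L^p$, then $\int W(\EE^i_bw,\EE^i_bg)$ and $\int W(\EE^i_bw,\Delta^i_bg)$ are at most $\int W(w,g)$, and
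\begin{equation}\label{eq:W1}
\sum_{b\in\ZZ}\int W(\EE^i_bw,\Delta^i_bg)\le4p'\int W(w,g).
\end{equation}
Consequently, for $h\ge0$ and $D\subseteq[d]$,
\begin{equation}\label{eq:W2}
\sum_{a\in\ZZ^D}\int W(\EE^D_ah,\Delta^D_ah)\le(4p')^{|D|}\|h\|_p^p.
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=2-p$. With $z=gu/w$, the second derivative of $W$ in the direction $(u,v)$ is
\[
w^{-\alpha}\big(2v^2-4\alpha zv+\alpha(\alpha+1)z^2\big)\ge2\frac{1-\alpha}{1+\alpha}w^{-\alpha}v^2\ge(p-1)W(w,v).
\]
Thus $W$ is convex, and the first assertion follows from Jensen's inequality and $|\Delta^i_bg|\le\EE^i_b|g|$. For $|u|\le w$ we also obtain
\[
\tfrac12W(w+u,g+v)+\tfrac12W(w-u,g-v)-W(w,g)\ge\tfrac14(p-1)W(w,v).
\]
Hence the term indexed by $b$ in \eqref{eq:W1} is at most $4p'$ times
$\int W(\EE^i_{b-1}w,\EE^i_{b-1}g)-\int W(\EE^i_bw,\EE^i_bg)$. These differences telescope. Iteration, starting from $w=g=h$, gives \eqref{eq:W2}.
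\end{proof}

\begin{lemma}\label{lem:rect}
Let $\gamma_1,\dots,\gamma_d\in\ZZ^m$ be bounded, let $c\in\ZZ^d$, and put $j(n)=(\gamma_i\cdot n+c_i)_{i\in[d]}$. Then $\|\sup_{n\in\ZZ^m}\EE_{j(n)}|f|\|_p\lesssim(p')^m\|f\|_p$.
\end{lemma}

\begin{proof}
The best constant $K$ is finite by the strong maximal theorem. It depends neither on $c$ nor on the grids, as one sees by restricting to finitely many generations and rescaling. We may assume that $c=0$, that $m\ge1$, that the $\gamma_i$ are nonzero and span $\RR^m$, and that $0\le f\in L^1\cap L^\infty$.

Choose $\varepsilon_i\in(0,1)$ with $1,\varepsilon_1,\dots,\varepsilon_d$ rationally independent. For $a\in\ZZ^d$ the polyhedron
\[
\Pi_a=\{s\in\RR^m:\gamma_i\cdot s\le a_i-\varepsilon_i\text{ for }i\in[d]\}
\]
is simple or empty, and $\EE_{j(n)}=\sum_a\ind{\Pi_a}(n)\Delta_a^{[d]}$ on $L^2$. Let $\xi$ be a generic positive combination of all the $\gamma_i$. Let $D$ range over the subsets of $[d]$ for which $(\gamma_i)_{i\in D}$ is a basis. Let $D_-\subseteq D$ index the negative coordinates of $\xi$ in this basis, and let $v_D(a)$ solve $\gamma_i\cdot v=a_i-\varepsilon_i$ for $i\in D$. The Lawrence--Varchenko formula \cite[Theorem~3.2]{KSW} states that
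\[
\ind{\Pi_a}(n)=\sum_D(-1)^{|D_-|}\ind{\Pi_a}(v_D(a))\prod_{i\in D\setminus D_-}\ind{\gamma_i\cdot n<a_i}\prod_{i\in D_-}\ind{\gamma_i\cdot n\ge a_i}.
\]
It is usually stated for polytopes. If $\Pi_a$ is unbounded, intersect it with a large cube in general position. The cone attached to a vertex $v$ lies in $\{\xi\cdot s\le\xi\cdot v\}$, and $\xi\cdot s\to-\infty$ as $s\to\infty$ in $\Pi_a$. So the new vertices contribute nothing at $n$.

The condition $v_D(a)\in\Pi_a$ means that $a_i>J_i(a):=\lfloor\gamma_i\cdot v_D(a)+\varepsilon_i\rfloor$ for $i\notin D$, and $J(a)$ depends only on $(a_i)_{i\in D}$. Therefore
\[
\EE_{j(n)}f=\sum_D\prod_{i\in D\setminus D_-}\EE^i_{\gamma_i\cdot n}\prod_{i\in D_-}(\EE^i_{\gamma_i\cdot n}-\mathrm{Id})\,g_D,
\qquad g_D=\sum_{a\in\ZZ^D}\Delta^D_a\EE^{D^c}_{J(a)}f.
\]
Thus $\sup_n\EE_{j(n)}f\lesssim\sum_Dg_D^*$, where $g_D^*=\sup_b|\EE^D_bg_D|$.

Put $S_D=(\sum_a|\Delta^D_ag_D|^2)^{1/2}$. We recall why $\|g_D^*\|_p\lesssim\|S_D\|_p$ uniformly in $p\le3/2$. Freeze the variables outside $D$ and let $\Omega=\{S_D>t\}$. Where the strong maximal function of $\ind\Omega$ is below $1/2$, only Haar terms on rectangles $R$ with $|R\cap\Omega|<|R|/2$ contribute to $g_D^*$. Their sum has squared $L^2$ norm at most $2\int_{\Omega^c}S_D^2$. Hence $|\{g_D^*>t\}|\lesssim|\Omega|+t^{-2}\int_{\Omega^c}S_D^2$, and we integrate against $t^{p-1}\dif t$.

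Finally, $(a,J(a))$ is within a bounded distance of some $j(n)$. For a bounded integer $C$ we thus have
\[
w_a:=\EE^D_a\EE^{D^c}_{J(a)}f\lesssim f^*:=\sup_n\EE_{j(n)+(C,\dots,C)}f.
\]
It follows that $S_D^2\lesssim(f^*)^{2-p}\sum_aW(w_a,\Delta^D_ag_D)$. By Lemma~\ref{lem:W} the last sum has integral $\lesssim(p')^m\|f\|_p^p$. H\"older's inequality gives $K\lesssim K^{1-p/2}(p')^{m/2}$, and so $K\lesssim(p')^m$.
\end{proof}

\subsection{Removing the concentrated parts}
The next lemma makes a set nearly flat below a prescribed multiscale $j$. The essential feature is that each removed piece depends on only one coordinate of $j$. The successive enlargements resemble Christ's method of refinements \cite{Ch}.

\begin{lemma}\label{lem:prune}
Let $\varepsilon>0$, $\emptyset\ne S\subseteq[d]$ and $f=\ind F$ with $|F|<\infty$. There are sets $F^i_b\subseteq F$, for $i\in S$ and $b\in\ZZ$, such that
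\begin{equation}\label{eq:count}
\int\Big(\sum_b\ind{F^i_b}\Big)^q\lesssim_{q,\varepsilon}(p')^q|F|,\qquad q\in\ZZ_+,
\end{equation}
and such that the functions $f_j=f\prod_{i\in S}(1-\ind{F^i_{j_i}})$ satisfy, with $C_0=d2^d$,
\begin{equation}\label{eq:flat}
\EE^S_{j-a}f_j\le C_02^{\varepsilon|a|_1}(\EE^S_jf+\lambda),\qquad j\in\ZZ^S,\ a\in\NN^S.
\end{equation}
\end{lemma}

\begin{proof}
Relabel the axes so that $S=[e]$. Define
\[
F^{i,i}_b=\{x\in F:\EE^i_{b-a}f(x)>2^{\varepsilon a}(\EE^i_bf(x)+\lambda)\text{ for some }a\ge1\}.
\]
We first prove \eqref{eq:count} for these sets, working on one line parallel to the $i$-th axis. Put $u_b=|\Delta^i_bf|/(\EE^i_bf+\lambda)$. Then $\log(\EE^i_{b-1}f+\lambda)-\log(\EE^i_bf+\lambda)\le u_b$. So at each point of $F^{i,i}_b$ there is $a\ge1$ with
\[
\frac1a\sum_{b-a<b'\le b}u_{b'}^2>(\varepsilon\log2)^2.
\]
The Hardy--Littlewood weak type inequality on $\ZZ$ gives $\sum_b\ind{F^{i,i}_b}\lesssim_\varepsilon\ind F\sum_bu_b^2$.

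Let $u_I$ be the value of $u_b$ on an interval $I$ of length $2^b$. We have $(w+\lambda)^{-1}\le\lambda^{1-p}w^{p-2}\le4w^{p-2}$. Therefore \eqref{eq:W1}, with $w=g=f\ind{I_0}$, yields
\[
\sum_{I\subseteq I_0}u_I^2|F\cap I|\le16p'|F\cap I_0|
\]
for every dyadic interval $I_0$ and for $I_0=\RR$. Expand the $q$-th power into sums over nested intervals and sum from the smallest interval outwards. This gives $\int_F(\sum_bu_b^2)^q\le q!(16p')^q|F|$, as required.

Let $\mathcal D_hg=\sup_b\EE^h_b(f|g|)/\EE^h_bf$ on $F$. This is a Doob maximal operator for the measure $f\dif x$. For $h=i-1,\dots,1$ put
\[
F^{i,h}_b=\{x\in F:\mathcal D_h\ind{F^{i,h+1}_b}(x)>1/(2d)\},
\]
and let $F^i_b=F^{i,1}_b$. The vector-valued Doob inequality
$\|\sum_b(\mathcal D_hg_b)^2\|_{L^q(F)}\lesssim_q\|\sum_bg_b^2\|_{L^q(F)}$ shows that each step preserves \eqref{eq:count}.

Fix $j$, and let $f^{(h)}=f\prod_{i\ge h}(1-\ind{F^{i,h}_{j_i}})$, so that $f^{(1)}=f_j$ and $f^{(e+1)}=f$. We claim that
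\begin{equation}\label{eq:step}
\EE^h_{j_h-a_h}f^{(h)}\le2^{1+\varepsilon a_h}(\EE^h_{j_h}f^{(h+1)}+\lambda).
\end{equation}
If the left side is nonzero, its averaging interval contains a point where $f^{(h)}=1$. This point is outside $F^{h,h}_{j_h}$, so $\EE^h_{j_h-a_h}f\le2^{\varepsilon a_h}(\EE^h_{j_h}f+\lambda)$ on the interval. It is also outside $F^{i,h}_{j_i}$ for all $i>h$, so $\EE^h_{j_h}f^{(h+1)}\ge\frac12\EE^h_{j_h}f$ there. This proves \eqref{eq:step}. Averages in different variables commute, and applying \eqref{eq:step} for $h=1,\dots,e$ gives \eqref{eq:flat}.
\end{proof}

\section{Multiparameter maximal inequality for semialgebraic maps}\label{sec:semi}

We prove Theorem~\ref{thm:semi} by induction on $m$, simultaneously for all dimensions and complexities. For $m=0$ the operator is a translation. Let $m\ge1$, and let $\sigma_n$ be the image of Lebesgue measure on $n+[0,1]^m$ under $s\mapsto\Psi(\two^s)$.

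\subsection{Slabs}
A \emph{slab} is a set $\Sigma=\{s\in\RR^m:|\gamma\cdot s-b|\le C\}$, where $\gamma\in\ZZ^m\setminus\{0\}$ and $C$ are bounded and $b\in\RR$ is arbitrary. For every tame $\Psi$ the induction hypothesis gives
\begin{equation}\label{eq:slab}
\big\|\sup_{n\in\Sigma\cap\ZZ^m}\sigma_n*|f|\big\|_p\lesssim(p')^{m-1}\|f\|_p.
\end{equation}
Indeed, suppose that $\gamma_m\ne0$, and use the variables $s'=(s_1,\dots,s_{m-1})$ and $u=\gamma\cdot s-b$. The maps $\Psi_u(\two^{s'})=\Psi(\two^s)$ are tame. The supremum is $\lesssim\int_{|u|\lesssim1}\calN^{\Psi_u}f\dif u$, and Minkowski's inequality applies.

\subsection{A normal form away from slabs}
Replacing $\Psi(y)$ by $\Psi(y_1^q,\dots,y_m^q)$, with $q\in\ZZ_+$ bounded, is harmless, since the new maximal function dominates a constant multiple of the old one.

\begin{lemma}\label{lem:normal}
After such a substitution, $\ZZ^m$ is covered by boundedly many slabs and boundedly many sets $\calC$ with the following property. There are $0\le e\le d$, tame functions $\psi_1,\dots,\psi_e$ on $\RR^m_+$, a vector $v_0$ and linearly independent vectors $v_1,\dots,v_e$ such that $\Psi=v_0+\sum_i\psi_iv_i$ at all points $\two^{n+s}$ with $n\in\calC$ and $s\in[0,1]^m$. Moreover, for some bounded $\gamma_i\in\ZZ^m\setminus\{0\}$, the maps
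\[
\varphi_n(s)=\big(2^{-\gamma_i\cdot n}\psi_i(\two^{n+s})\big)_{i\in[e]},\qquad s\in[0,1]^m,\ n\in\calC,
\]
and the images $\nu_n$ of Lebesgue measure under them satisfy, if $e\ge1$:
\begin{enumerate}[label={\rm(N\arabic*)}]
\item $|\varphi_n|_\infty\le1/10$;
\item $|\widehat{\nu_n}(\xi)|\lesssim(1+|\xi|)^{-1/e}$;
\item for $l\in\ZZ_+$, the family $\{\varphi_n:n\in\calC\}$ contains a $2^{-l}$-net in the uniform norm with $\lesssim l^{O(1)}$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
The argument is in the spirit of the monomialization lemma of \cite{BN}. To \emph{subdivide} an open convex set $\Omega\subseteq\RR^m$ means to remove boundedly many slabs and to pass to any one of the remaining components. We start with $\Omega=\RR^m$ and consider $y=\two^z$ for $z$ in the tube $\{\operatorname{Re}z\in\Omega\}$. Given a nonzero polynomial in $y$ of bounded degree, we can subdivide so that one of its terms is, in modulus, at least twice the sum of the others. It is then comparable in modulus to a monomial on the whole tube.

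Each coordinate of $\Psi$ is a root of a squarefree polynomial equation of bounded degree. Subdivide so that $\Psi(\two^s)$ is continuous on $\Omega$ and the leading coefficients and discriminants of these equations have no zeros on the tube. The tube is simply connected, so the roots are distinct holomorphic functions of $z$, permuted by the periods of $\two^z$. Thus each coordinate extends holomorphically to the tube. It has a Laurent expansion $\sum_{\beta\in q^{-1}\ZZ^m}c_\beta2^{\beta\cdot z}$ with real coefficients and bounded $q$. Let $V$ be the real span of these functions and of $1$.

Let $0\ne g\in V$ and fix a small $\eta>0$. We claim that, after enlarging $q$ and subdividing,
\begin{equation}\label{eq:mono}
g=c\,2^{\gamma\cdot z}\Big(1+\sum_{\beta\ne0}c_\beta2^{\beta\cdot z}\Big),\qquad c\ne0,\qquad |c_\beta|2^{\beta\cdot s}\le\eta^{|\beta|}\quad(s\in\Omega).
\end{equation}
Here $\beta,\gamma\in q^{-1}\ZZ^m$, and the bounds for $q$ and $\gamma$ do not depend on $\eta$.

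To see this, take an equation $\sum_la_l(y)g^l=0$ of bounded degree with $a_0\ne0$. Subdivide so that all nonzero $a_l$ are comparable to monomials. At each point the largest term of the equation is comparable to another one. Hence $|g|$ is comparable at that point to a member of a fixed bounded list of functions $b2^{\gamma\cdot\operatorname{Re}z}$, with $b>0$ and $\gamma$ rational of bounded height. Subdivide so that any two members with different exponents differ by a large factor. By connectedness only one exponent $\gamma$ occurs. The range of $\log|2^{-\gamma\cdot z}g|$ is connected and is covered by boundedly many intervals of bounded length. So $|g|\simeq b2^{\gamma\cdot\operatorname{Re}z}$ on the tube for a single $b$. By Cauchy's estimates, the term indexed by $\beta$ in the expansion of $b^{-1}2^{-\gamma\cdot z}g$ is $O(2^{-A|\beta|})$ when $\operatorname{dist}(\operatorname{Re}z,\partial\Omega)\ge A$. The other points of $\Omega$ lie in slabs, which we remove. If $A$ is large and any point remains, the constant term has modulus $\simeq1$, and \eqref{eq:mono} follows.

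Put $\psi_0=1$ and $\gamma_0=0$. For $i=1,\dots,e=\dim V-1$ in turn, choose a nonzero $\psi_i\in V$ whose Laurent coefficients at $\gamma_0,\dots,\gamma_{i-1}$ vanish. Subdivide to obtain \eqref{eq:mono} for it. Its exponent $\gamma_i$ differs from the previous ones, and $\psi_0,\dots,\psi_e$ is a basis of $V$. Each $\psi_i$ is an affine combination of the coordinates of $\Psi$, which defines it as a tame function on $\RR_+^m$. The $v_i$ are independent because the coordinates of $\Psi$ span $V$ modulo constants. Now substitute $y_i^q$ for $y_i$, so that all exponents become integers. Let $\calC=\{n:n+[0,1]^m\subseteq\Omega\}$. Integer points belonging to no such set lie in boundedly many slabs.

Normalize each $\psi_i$ so that $c$ in \eqref{eq:mono} is one small fixed constant. Then (N1) holds, and $\varphi_n$ differs from $(c2^{\gamma_i\cdot s})_i$ by $O(\eta)$ in $C^{e+1}$. Choose a direction $u$ for which the numbers $\gamma_i\cdot u$ are distinct and nonzero. For small $\eta$, the Vandermonde determinant gives $\sum_{l=1}^e|\partial_u^l(\xi\cdot\varphi_n)|\gtrsim|\xi|$. Van der Corput's lemma on lines parallel to $u$ proves (N2).

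For (N3), the terms of \eqref{eq:mono} with $|\beta|>l$ contribute $O(2^{-l})$. Consider one of the other $O(l^m)$ terms. The number $|c_\beta|2^{\beta\cdot n}$ either is below $2^{-Cl}$, in which case the term is negligible, or takes one of $O(l)$ values. So $\varphi_n$ is determined up to $O(2^{-l})$ by the position of $n$ relative to $O(l^{m+1})$ hyperplanes. There are $O(l^{m(m+1)})$ such positions.
\end{proof}

By \eqref{eq:slab} it remains to treat one set $\calC$ with $e\ge1$. After an affine change of variables and Fubini's theorem, we may assume that $d=e$ and $\Psi=(\psi_1,\dots,\psi_d)$. Put $j(n)=(\gamma_i\cdot n)_{i\in[d]}$, so that $\sigma_n$ is the dilate of $\nu_n$ by $\two^{j(n)}$. Let $\sigma_n^S$ and $\nu_n^S$ be the images of these measures when the coordinates outside $S$ are set to zero.

\begin{lemma}\label{lem:decay}
There is $\delta\gtrsim1$ such that, for any dyadic grids, $S\ne\emptyset$, $a\in\NN^S$ and $g=\Delta^S_{-a}g$,
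\[
\big\|\sup_{n\in\calC}|\nu_n^S*g|\big\|_2\lesssim2^{-\delta|a|_1}\|g\|_2.
\]
\end{lemma}

\begin{proof}
If $\|\varphi_n-\varphi_{n'}\|_\infty\lesssim2^{-l}$, then for a small $c>0$,
\[
|\widehat{\nu_n^S}(\xi)-\widehat{\nu_{n'}^S}(\xi)|\lesssim\min\{2^{-l}|\xi_S|,(1+|\xi_S|)^{-1/d}\}\lesssim2^{-cl}(1+|\xi_S|)^{-c}.
\]
Write $\nu_n^S$ as a telescoping series along the nets in (N3). Only $O(l^{O(1)})$ distinct differences occur at level $l$. By Plancherel's theorem the left side in the lemma is $\lesssim\|(1+|\xi_S|)^{-c}\widehat g\|_2$. For each $i\in S$ we have $g=\partial_iG$ with $\|G\|_2\le2^{-a_i}\|g\|_2$. H\"older's inequality therefore bounds this norm by $O(2^{-ca_i}\|g\|_2)$.
\end{proof}

\subsection{Decomposition}
By Lemma~\ref{lem:yano}, it suffices to prove \eqref{eq:restricted} for $\sup_{n\in\calC}\sigma_n*f$, where $f=\ind F$.

Let $Z^S_j$ be the set of $x$ such that, for each $i\in S$, the interval $x_i+2^{j_i}[-\frac1{10},\frac1{10}]$ lies in one grid interval of length $2^{j_i}$. On each axis use either the standard grid or the grid $\{2^b([0,1)+z+(-1)^b/3):b,z\in\ZZ\}$. For every $x$ and $j$, one of these $2^d$ choices has $x\in Z_j^{[d]}$. We may thus fix the grids and estimate $\sigma_n*f$ only on $Z^{[d]}_j$, where $j=j(n)$.

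Put $H^S_j=\prod_{i\in S}(\mathrm{Id}-\EE^i_{j_i})=\sum_{a\in\NN^S}\Delta^S_{j-a}$. From $\mathrm{Id}=\sum_S\EE^{S^c}_jH^S_j$ and (N1) we obtain
\begin{equation}\label{eq:split}
\sigma_n*f=\sum_{S\subseteq[d]}\EE_j^{S^c}\big(\ind{Z^S_j}\,\sigma_n^S*H^S_jf\big)\qquad\text{on }Z_j^{[d]}.
\end{equation}
The term with $S=\emptyset$ is $\EE_{j(n)}f$, which is covered by Lemma~\ref{lem:rect}.

Fix $S\ne\emptyset$ and apply Lemma~\ref{lem:prune} with $\varepsilon=\delta/4$. Put $w_j=\EE^S_jf+\lambda$, and let $\chi_{j,a}$ be the indicator of $\{\EE^S_{j-a}f\le2C_02^{2\varepsilon|a|_1}w_j\}$. These functions, like $f_j$, depend only on $j_S=(j_i)_{i\in S}$. We have
\begin{equation}\label{eq:three}
H^S_jf=H^S_j(f-f_j)+\sum_{a\in\NN^S}(1-\chi_{j,a})\Delta^S_{j-a}f_j+\sum_{a\in\NN^S}\chi_{j,a}\Delta^S_{j-a}f_j.
\end{equation}

\subsection{The concentrated terms}
Where $\chi_{j,a}=0$, inequality \eqref{eq:flat} gives $\EE^S_{j-a}f_j\le\frac122^{-\varepsilon|a|_1}\EE^S_{j-a}f$. Hence
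\[
(1-\chi_{j,a})|\Delta^S_{j-a}f_j|\le2^{-\varepsilon|a|_1}\EE^S_{j-a}(f-f_j).
\]
Also $|H^S_j(f-f_j)|\le\sum_{a\in\{0,\infty\}^S}\EE^S_{j-a}(f-f_j)$ and $0\le f-f_j\le\sum_{i\in S}\ind{F^i_{j_i}}$. For the first two terms of \eqref{eq:three} it is therefore enough to show that
\begin{equation}\label{eq:bad}
\Big\|\sup_{n\in\calC}\EE^{S^c}_{j(n)}\big(\sigma_n^S*\EE^S_{j(n)-a}\ind{F^i_{\gamma_i\cdot n}}\big)\Big\|_p\lesssim(p')^m|F|^{1/p},
\end{equation}
uniformly in $i\in S$ and $a\in(\NN\cup\{\infty\})^S$.

Set $a_h=0$ for $h\notin S$, and dominate each dyadic average by a centered one. Since $2^{\gamma_h\cdot s}\simeq2^{\gamma_h\cdot n}$ on $n+[0,1]^m$, the operator in \eqref{eq:bad} is dominated by a constant times convolution with $\int_{|u|\lesssim1}\sigma_n^u\dif u$. Here $\sigma_n^u$ is the measure associated with the tame map
\[
y\mapsto\big(\ind{h\in S}\,\psi_h(y)+u_h2^{-a_h}y^{\gamma_h}\big)_{h\in[d]}.
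\]
As $\gamma_i\ne0$, we can apply \eqref{eq:slab} on each hyperplane $\gamma_i\cdot n=b$. By \eqref{eq:count}, the $p$-th power of the left side of \eqref{eq:bad} is
\[
\lesssim(p')^{(m-1)p}\sum_b|F^i_b|\lesssim(p')^{(m-1)p+1}|F|.
\]
This proves \eqref{eq:bad}.

\subsection{The flat term}
Let $\Lambda=\{j(n)_S:n\in\ZZ^m\}$, and let $m_S$ be the rank of $(\gamma_i)_{i\in S}$. We claim that, uniformly in $a\in\NN^S$,
\begin{equation}\label{eq:energy}
\sum_{j\in\Lambda}\int W(\EE^S_{j-a}f,\Delta^S_{j-a}f_j)\lesssim(p')^{m_S}|F|.
\end{equation}
Expand $f_j$ as a signed sum, over $S'\subseteq S$, of the functions $h_j=f\prod_{i\in S'}\ind{F^i_{j_i}}$. Fix $S'$. Choose $D'\subseteq S'$ indexing a basis of the span of $(\gamma_i)_{i\in S'}$, and choose $D\subseteq S\setminus S'$ completing it to a basis of the span of $(\gamma_i)_{i\in S}$. Then $j\in\Lambda$ is determined by $(j_{D'},j_D)$, and $h_j$ depends only on $j_{D'}$. Since $h_j\le f$, Lemma~\ref{lem:W} gives
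\[
\int W(\EE^S_{j-a}f,\Delta^S_{j-a}h_j)\le\int W(\EE^D_{j-a}h_j,\Delta^D_{j-a}h_j).
\]
By \eqref{eq:W2}, the sum over $j_D$ is $\lesssim(p')^{|D|}\|h_j\|_1$. The sum of $\|h_j\|_1$ over $j_{D'}$ is at most $\int_F\prod_{i\in D'}\sum_b\ind{F^i_b}$. This is $\lesssim(p')^{|D'|}|F|$ by \eqref{eq:count} and H\"older's inequality, which proves \eqref{eq:energy}.

For $j\in\Lambda$ define
\[
G_j=\ind{Z^S_j}\sum_{a\in\NN^S}\ \sup_{n\in\calC:\,j(n)_S=j}\big|\sigma_n^S*(\chi_{j,a}\Delta^S_{j-a}f_j)\big|.
\]
On $Z^S_j$ the factor $w_j^{(p-2)/2}$ can be moved inside the convolution. The function $w_j^{(p-2)/2}\chi_{j,a}\Delta^S_{j-a}f_j$ still lies in the range of $\Delta^S_{j-a}$. Lemma~\ref{lem:decay}, rescaled, and the Cauchy--Schwarz inequality give
\begin{align*}
\int W(w_j,G_j)&\lesssim\sum_a2^{-\delta|a|_1}\int\chi_{j,a}W(w_j,\Delta^S_{j-a}f_j)\\
&\lesssim\sum_a2^{(2\varepsilon-\delta)|a|_1}\int W(\EE^S_{j-a}f,\Delta^S_{j-a}f_j).
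\end{align*}
Thus $U_j=W(w_j,G_j)^{1/p}$ satisfies $\sum_{j\in\Lambda}\|U_j\|_p^p\lesssim(p')^{m_S}|F|$. Moreover $G_j\le w_j+U_j$, because $G_j\le U_j$ wherever $G_j\ge w_j$. So the last term of \eqref{eq:three} contributes to \eqref{eq:split} at most
\[
\lambda+\EE_{j(n)}f+\EE^{S^c}_{j(n)}U_{j(n)_S}.
\]
The first summand is allowed in \eqref{eq:restricted}, and Lemma~\ref{lem:rect} handles the second. For the third, each set $\{n:j(n)_S=j\}$ is a coset of a lattice of rank $m-m_S$. Applying Lemma~\ref{lem:rect} on each coset, we get
\[
\big\|\sup_n\EE^{S^c}_{j(n)}U_{j(n)_S}\big\|_p^p\lesssim(p')^{(m-m_S)p}\sum_{j\in\Lambda}\|U_j\|_p^p\lesssim(p')^{mp}|F|.
\]
This proves \eqref{eq:restricted}, and with it Theorem~\ref{thm:semi}.\qed

\section{Endpoint inequalities for Radon operators}\label{sec:radon}

\subsection{Cell decomposition}
We use the Lion--Rolin preparation theorem \cite{LR} in the form given by van den Dries and Speissegger \cite{DS}. Let $g_1,\dots,g_N$ be semialgebraic functions of $x=(x',x_k)\in\RR^k$. Then $\RR^k$ is covered by finitely many semialgebraic sets, on each of which
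\[
g_l(x)=a_l(x')|x_k-\theta(x')|^{\beta_l}u_l(x),\qquad l\in[N],
\]
with $a_l$ and $\theta$ semialgebraic, $\beta_l$ rational and $|u_l-1|<1/2$. Treating the coefficients of the defining polynomials as additional variables shows that the statement is uniform. For tame $g_l$, the sets and functions are tame, and the number of sets and the exponents are bounded.

\begin{lemma}\label{lem:cells}
Let $g_1,\dots,g_N$ be boundedly many positive tame functions on a tame set $V\subseteq\RR^k$. Up to a null set, $V$ is a disjoint union of boundedly many sets $\Theta(Y)$, where $Y\subseteq\RR_+^k$ and
\[
\Theta(y)=\big(\theta_1\pm y_1,\ \theta_2(y_1)\pm y_2,\ \dots,\ \theta_k(y_1,\dots,y_{k-1})\pm y_k\big)
\]
are tame. On $Y$ each $g_l\circ\Theta$ is comparable to a monomial $c_ly^{\beta_l}$ with bounded exponents. Moreover, for a bounded $C$,
\begin{equation}\label{eq:fat}
\Big|Y\cap\prod_i[y_i/C,Cy_i]\Big|\gtrsim y_1\cdots y_k,\qquad y\in Y.
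\end{equation}
\end{lemma}

\begin{proof}
We induct on $k$, the case $k=0$ being trivial. By preparation and cylindrical decomposition we may assume that $V$ is given by $x'\in V'$ and $a(x')<y_k<b(x')$. Here $y_k=\pm(x_k-\theta(x'))$, $0\le a<b\le\infty$, and $g_l\simeq a_l(x')y_k^{\beta_l}$. Split $V'$ so that each of the conditions $a=0$, $b=\infty$ and $b\ge2a$ holds everywhere or nowhere. If $b<2a$, then $g_l\simeq a_la^{\beta_l}$, and we replace $y_k$ by $y_k-a$. So we may assume that $b\ge2a$.

Apply the induction hypothesis on $V'$ to the $a_l$ and to those of $a,b$ that are positive and finite. This gives sets $Y'$, and only \eqref{eq:fat} remains to be checked. Let $y\in Y$, and let $\tilde y'\in Y'$ be coordinatewise comparable to $y'$. At $\tilde y'$ we have $a\lesssim y_k\lesssim b$, by comparability with monomials. Hence $(a,b)$ contains $(u,2u)$, where $u=\min\{\max\{a,y_k\},b/2\}\simeq y_k$. Integrate in $\tilde y'$.
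\end{proof}

\subsection{Reduction to $r$ parameters}

\begin{proposition}\label{prop:dom}
Let $P$ have rank $r\ge1$, and let $U\subseteq\RR_+^k$ be tame. There are boundedly many tame maps $\Psi_\alpha\colon\RR_+^r\to\RR^d$ and a bounded $C$ such that, for all $f$, $x$ and $M$,
\begin{equation}\label{eq:dom}
\int_{U\cap B_M}|f(x-P(t))|\dif t\lesssim|U\cap B_{CM}|\sum_\alpha\calN^{\Psi_\alpha}f(x).
\end{equation}
If $P$ is cylindrical in the direction $v$, one can take $\Psi_\alpha(y)=\Psi'_\alpha(y_1,\dots,y_{r-1})\pm y_rv$.
\end{proposition}

\begin{proof}
After a linear change of coordinates in $\RR^d$, the map $(P_1,\dots,P_r)$ has rank $r$, and in the cylindrical case $v$ is the $r$-th basis vector. Append $k-r$ of the coordinates of $t$ to this map, to obtain $t\mapsto z\in\RR^k$ with Jacobian not identically zero. Up to a null set, split $U$ into boundedly many tame pieces on which this map is injective and has nonzero Jacobian. Denote its inverse on a piece by $t(z)$.

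The set $P(\RR^k)$ has dimension $r$, so its fibers over almost all $(z_1,\dots,z_r)$ are finite. After a further splitting, $P(t(z))$ is therefore a tame function of $z_1,\dots,z_r$ alone. In the cylindrical case, apply the same reasoning to $(P_i)_{i\ne r}$, which has rank $r-1$. These components then depend only on $z_1,\dots,z_{r-1}$.

Apply Lemma~\ref{lem:cells} to $t_1(z),\dots,t_k(z)$ and $J=|\det(\partial t/\partial z)|$, and regard them as functions on one of the sets $Y$. The map $\Theta$ is triangular and preserves measure. Hence $P(t)=\Psi(y_1,\dots,y_r)$ on $Y$, where $\Psi$ extends to a tame map on $\RR_+^r$ of the required form.

Let $Y_M=\{y\in Y:t(y)\in B_M\}$. For each box $R=\prod_i[2^{n_i},2^{n_i+1})$ that meets $Y_M$, choose $y_R\in R\cap Y_M$. Then
\[
\int_{Y_M}|f(x-\Psi(y_1,\dots,y_r))|J(y)\dif y\lesssim\calN^\Psi f(x)\sum_RJ(y_R)|R|.
\]
Let $Y_R$ be the set in \eqref{eq:fat} for $y=y_R$. These sets have bounded overlap. On $Y_R$ we have $J\simeq J(y_R)$ and $t\in B_{CM}$. Therefore
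\begin{equation}\label{eq:mass}
\sum_RJ(y_R)|R|\lesssim\int_{\bigcup_RY_R}J\dif y\le|U\cap B_{CM}|.
\end{equation}
Summing over the pieces proves \eqref{eq:dom}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}{\rm(i)--(iv)}]
We may assume that $r\ge1$. Proposition~\ref{prop:dom} with $U=\RR_+^k$, Theorem~\ref{thm:semi} and transference give (i). Lemma~\ref{lem:yano} then gives (ii), which implies (iii) when $\kappa=r$.

Suppose that $P$ is cylindrical. Then $\calN^{\Psi_\alpha}f\lesssim\calM_v\calN^{\Psi'_\alpha}f$, where $\calM_v$ is the Hardy--Littlewood maximal operator in the direction $v$. Since $|\{\calM_vg>2\}|\lesssim\int(g-1)_+$ for $g\ge0$, Theorem~\ref{thm:semi} with $m=r-1$ gives (iii) on $\RR^d$. Transference gives it on $X$.

For (iv), let $f\in L(\log L)^\kappa$. The averages of $f\ind{\{|f|\le N\}}\in L^2$ converge almost everywhere by Theorem~\ref{thm:old}. By (iii), $\calA_*(f\ind{\{|f|>N\}})\to0$ in measure as $N\to\infty$. Hence $\calA_Mf$ converges almost everywhere.
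\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Constants in this proof may depend on $P$. Fix $v\in\RR_+^k$ with rationally independent coordinates. The \emph{leading exponent} of a nonzero polynomial in $t$ is its exponent $\beta$ with the largest $v\cdot\beta$. The polynomials $H\circ P$ with $\deg H\le L$ form a space of dimension at least $\binom{L+r}r$, so they have at least that many distinct leading exponents. These exponents have size $O(L)$, and for large $L$ they cannot lie in a subspace of dimension $r-1$. Thus there are polynomials $H_1,\dots,H_r$ on $\RR^d$ such that the $H_i\circ P$ have linearly independent leading exponents $\beta_i$.

Take $c>0$ small, then $C$ and $N$ large. Let $F$ and $F'$ be the balls about the origin of radii $2^{-CN}$ and $2^{CN}$. For $n\in Nv+[0,cN]^k$, the set
\[
F_n=F+P(\two^n\otimes[1/2,1]^k)
\]
lies in $F'$, and $|H_i|\simeq2^{\beta_i\cdot n}$ on it. We can therefore select $\gtrsim N^r$ values of $n$ for which the $F_n$ are disjoint. Let $G$ be the maximum of the corresponding functions $\calM_{\two^n}\ind F$. Since $\int_{F_n}\calM_{\two^n}\ind F\ge2^{-k}|F|$, we have
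\begin{equation}\label{eq:lower}
\int_{F'}G\gtrsim N^r|F|,\qquad |F'|=2^{2dCN}|F|.
\end{equation}
H\"older's inequality with $p'=N$ proves (i) for large $p'$. For bounded $p'$ it suffices to note that the norm is at least $1$.

For (ii), replace $\Phi(u)$ by $\Phi(u)+u$. Since $G\le1$, \eqref{eq:lower} gives $\lambda\in[2^{-2dCN},1]$ with $\lambda|\{G>\lambda\}|\gtrsim N^{r-1}|F|$. Fix $s\in\ZZ_+$ and put $g_s=(s/\lambda)\ind F$. Then
\[
|\{G>\lambda\}|^{-1}\int\Phi(g_s)\lesssim N^{1-r}\lambda\Phi(s/\lambda)\longrightarrow0\qquad(N\to\infty).
\]
Choose $N$ large and place this configuration in a large torus with normalized measure. The event that $\calA_Mg_s>s$ for some $M$ with $\min_iM_i\ge s$ then has probability $\pi_s>0$, and $\int\Phi(g_s)\le2^{-s}\pi_s$. Take $\lceil1/\pi_s\rceil$ copies of this system for each $s$, and form the product of all of them with the diagonal action. Let $f$ be the supremum of all copies of all the $g_s$. Almost surely only finitely many of these are nonzero, and $\int\Phi(f)\le2$. The events above are independent, and their probabilities have infinite sum. The Borel--Cantelli lemma completes the proof.
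\end{proof}

\section{Oscillation inequality for a single flow}\label{sec:osc}

We prove Theorem~\ref{thm:main}(v) on $\RR$. We may assume that $P=\sum_{\gamma\ne0}c_\gamma t^\gamma$ is nonzero. For a polynomial $Q$, let $\|Q\|$ be the sum of the moduli of its coefficients, and let $\sigma[Q]$ be the image under $Q$ of Lebesgue measure on $[0,1]^k$. Put $Q_M(t)=P(M\otimes t)$ and $\sigma_M=\sigma[Q_M]$, so that $\calM_Mf=\sigma_M*f$. Define
\[
L(M)=\|Q_M\|,\qquad L_i(M)=\sum_{\gamma:\gamma_i>0}|c_\gamma|M^\gamma,\qquad\Omega_j=\{M:2^j\le L(M)<2^{j+1}\}.
\]
Fix $c\in(0,1)$ for which the standard sublevel set estimate
\begin{equation}\label{eq:sub}
|\{t\in[0,1]^k:|Q(t)|\le\tau\|Q\|\}|\lesssim\tau^c
\end{equation}
holds for all nonzero $Q$ with $\deg Q\le\deg P$. In this section $\delta=c/9$. The maps in Proposition~\ref{prop:dom} now have the form $\theta_\alpha\pm y$. So each $\calN^{\Psi_\alpha}$ is dominated by a translate of the Hardy--Littlewood maximal operator.

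\subsection{Two estimates at a single scale}

\begin{lemma}\label{lem:BV}
There is a set $\Xi\subset\RR$ of bounded cardinality, independent of $M$, such that $\sigma_M$ has a density $\sum_{\theta\in\Xi}\sum_{n\in\ZZ}\rho_{M,\theta,n}$. Here $\rho_{M,\theta,n}$ is supported in $\{|x-\theta|\le2^{n+1}\}$, and its variation as a function on $\RR$ is $\lesssim2^{-n}(2^n/L(M))^c$.
\end{lemma}

\begin{proof}
We follow the proof of Proposition~\ref{prop:dom} with $U=\RR_+^k$. A box $R=[2^n,2^{n+1})\times R'$ contributes the density $|B_M|^{-1}\int_{R'}(J\ind{Y_M\cap R})(y_1,y')\dif y'$ at the point $\theta\pm y_1$. The integrand is tame in $y_1$, so its variation is $\lesssim J(y_R)$. The variation of the density is thus $\lesssim2^{-n}J(y_R)|R|/|B_M|$. As in \eqref{eq:mass}, the sum of $J(y_R)|R|$ over $R'$ is $\lesssim|\{t\in B_{CM}:|P(t)-\theta|\le C2^n\}|$. Now use \eqref{eq:sub}.
\end{proof}

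\begin{lemma}\label{lem:box}
If $I\preceq I'$ both belong to $\Omega_0$, then
\[
\Big\|\sup_{I\preceq M\preceq I'}|(\sigma_M-\sigma_I)*h|\Big\|_{1,\infty}\lesssim\sum_{i\in[k]}\big(L_i(I')^\delta-L_i(I)^\delta\big)\|h\|_1.
\]
\end{lemma}

\begin{proof}
Put $\eta_i=\log(I_i'/I_i)$ and $\omega=\sum_i\min\{\eta_i,1\}L_i(I')^\delta$. Since $L_i(I')\ge e^{\eta_i}L_i(I)$, it suffices to prove the bound $\omega\|h\|_1$. By Theorem~\ref{thm:main}(iii) we may assume that $\omega$ is small. Relabel the variables so that $L_1(I)\ge1/k$. Then $\eta_1\lesssim\omega$.

\emph{Step 1: a perturbation estimate.} Let $\|Q\|\le2$, $\|\partial_1Q\|\gtrsim1$ and $\tau\in(0,1)$. Let $\zeta[Q]$ be the image under $Q$ of Lebesgue measure on
\[
\{t\in[0,1]^k:\min\{|\partial_1Q(t)|,t_1,1-t_1\}\le\tau\}.
\]
Its mass is $O(\tau^c)$ by \eqref{eq:sub}. Take a smooth $\chi$ with $0\le\chi\le1$, equal to $0$ on $[-\frac12,\frac12]$ and to $1$ outside $[-1,1]$. Changing variables in $t_1$ shows that the image of $\chi(\partial_1Q/\tau)\chi(t_1/\tau)\chi((1-t_1)/\tau)\dif t$ has a density with Lipschitz constant $O(\tau^{-3})$. The rest of $\sigma[Q]$ is at most $\zeta[Q]$.

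Let $\tilde Q$ satisfy the same assumptions, with $\|Q-\tilde Q\|\le\tau^9$. Let $\phi$ be a standard mollifier supported in $[-\tau^4,\tau^4]$. Then $(\sigma[Q]-\sigma[\tilde Q])*\phi=O(\tau)$, and convolution with $\phi$ changes each Lipschitz density by $O(\tau)$. With $\zeta=\zeta[Q]+\zeta[\tilde Q]$, we obtain the inequality of measures
\begin{equation}\label{eq:pert}
|\sigma[Q]-\sigma[\tilde Q]|\le\zeta+\zeta*\phi+C\tau\ind{[-3,3]}\dif x.
\end{equation}
In particular, $|\sigma[Q]-\sigma[\tilde Q]|$ has mass $\lesssim\|Q-\tilde Q\|^\delta$.

\emph{Step 2: the short sides.} Let $K=\{i:\eta_i\le1\}$. Let $M^\flat$ agree with $M$ on $K$ and with $I$ elsewhere. For $\emptyset\ne K'\subseteq K$, the measure $\prod_{i\in K'}(M_i\partial_{M_i})\sigma_M$ is the alternating sum of the $\sigma[\tilde Q]$, where $\tilde Q$ arises from $Q_M$ by setting $t_i=1$ for $i$ in a subset of $K'$. We have $\|\tilde Q-Q_M\|\le2\sum_{i\in K'}L_i(I')$. Hence the total variation norm of this alternating sum is $\lesssim\max_{i\in K'}L_i(I')^\delta$. This follows from Step~1 if the maximum is small, and it is trivial otherwise. The fundamental theorem of calculus in the variables $\log M_i$ gives
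\[
\Big\|\sup_M|(\sigma_{M^\flat}-\sigma_I)*h|\Big\|_1\lesssim\sum_{K'}\Big(\prod_{i\in K'}\eta_i\Big)\max_{i\in K'}L_i(I')^\delta\|h\|_1\lesssim\omega\|h\|_1.
\]

\emph{Step 3: the long sides.} Let $\tau^9=\sum_{i\notin K}L_i(I')$, so that $\|Q_M-Q_{M^\flat}\|\le\tau^9$ and $\tau\le\tau^c\lesssim\omega$. We may assume that $\tau>0$. For every $M$ between $I$ and $I'$, the measure $\zeta[Q_M]$ is at most the image under $P$ of $|B_M|^{-1}\ind{U\cap B_M}\dif t$, where
\[
U=\{t\in\RR_+^k:I_1|\partial_1P(t)|\le\tau\ \text{ or }\ t_1\le\tau I_1'\ \text{ or }\ (1-\tau)I_1\le t_1\le I_1'\}.
\]
This set is tame and independent of $M$. By \eqref{eq:sub}, $|U\cap B_{CM}|\lesssim(\tau^c+\eta_1)|B_M|\lesssim\omega|B_M|$. Proposition~\ref{prop:dom} shows that $h\mapsto\sup_M\zeta[Q_M]*|h|$ has weak type $(1,1)$ with constant $O(\omega)$. By \eqref{eq:pert}, so does $h\mapsto\sup_M|(\sigma_M-\sigma_{M^\flat})*h|$.
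\end{proof}

\subsection{The Calder\'on--Zygmund argument}
As in \cite{JKRW}, we estimate the bad function in $L^2$. Take the Calder\'on--Zygmund decomposition $f=g+\sum_lb_l$ at height $\lambda$, where $b_l$ collects the mean zero pieces on the selected intervals $R$ of length $2^l$. Theorem~\ref{thm:old} with $p=2$ handles $g$.

Let $\mathcal E$ be the union of the intervals $\theta+10R$ with $\theta\in\Xi\cup\{0\}$. Then $|\mathcal E|\lesssim\|f\|_1/\lambda$. Let $x\notin\mathcal E$ and $M\in\Omega_j$. Since $\sigma_M$ is supported in $[-2^{j+1},2^{j+1}]$, we have $\sigma_M*b_l(x)=0$ for $l\ge j$. For $l<j$, cancellation and Lemma~\ref{lem:BV} give
\begin{equation}\label{eq:Linf}
|\sigma_M*b_l(x)|\lesssim\lambda\sum_{n\ge l}2^{l-n}2^{c(n-j)}\lesssim\lambda2^{-c(j-l)}.
\end{equation}
Thus $\sigma_M*(f-g)=\sum_{u\ge1}a^u_M$ off $\mathcal E$, where $a_M^u=\sigma_M*b_{j-u}$ for $M\in\Omega_j$.

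Fix $I_0\prec\dots\prec I_J$, and let $\mathcal I_j=\{i:I_{i-1},I_i\in\Omega_j\}$. Since $L$ is monotone, $\Omega_j$ meets at most two boxes $\{I_{i-1}\preceq M\prec I_i\}$ with $i\notin\mathcal I_j$. Hence
\[
O^2_{I,J}(a^u_M)^2\lesssim\sum_j\Big(\sup_{M\in\Omega_j}|\sigma_M*b_{j-u}|^2+\sum_{i\in\mathcal I_j}\sup_{I_{i-1}\preceq M\preceq I_i}|(\sigma_M-\sigma_{I_{i-1}})*b_{j-u}|^2\Big).
\]
Apply $\|G\|_2^2\le2\|G\|_\infty\|G\|_{1,\infty}$ on $\mathcal E^c$ to each supremum separately. By \eqref{eq:Linf}, all the $L^\infty$ norms are $\lesssim\lambda2^{-cu}$. For fixed $j$, the sum of the $L^{1,\infty}$ quasinorms is $\lesssim\|b_{j-u}\|_1$. This follows from Theorem~\ref{thm:main}(iii) and from Lemma~\ref{lem:box} applied to $2^{-j}P$, whose bounds telescope. Consequently,
\[
\|O^2_{I,J}(a^u_M)\|_{L^2(\mathcal E^c)}^2\lesssim2^{-cu}\lambda\|f\|_1.
\]
Summing the norms over $u$ and using Chebyshev's inequality proves Theorem~\ref{thm:main}(v).\qed

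\subsection{Failure for variations}
Let $P(t)=t_1+t_2-t_3$. The density of $\sigma_M$ is jointly continuous in $x$ and $M$. At $x=M_1\in[1,2]$, with $M_2,M_3<1$, it equals $3/(4x)$ if $M_2=2M_3$ and $1/(4x)$ if $M_3=2M_2$. For each such $x$ there are therefore arbitrarily long strictly increasing chains along which it jumps by at least $1/6$ at every step. Testing on an approximate identity and using Fatou's lemma shows that no $\rho$-variation of $\calM_M$ along chains, with $\rho<\infty$, has weak type $(1,1)$.

\end{document}
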